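# A short proof of the Bentkus–Jing–Zhou bound for U-statistics, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=L+T$ be a $U$-statistic of order $k$, where $L$ is a normalized linear statistic with Lyapunov ratio $\beta$ and $T$ has variance $\gamma$. Bentkus, Jing and Zhou approximated the distribution function of $S$ with error $\beta+\gamma$, up to a squared logarithm. Jing, Liu, Wang and Zhou recently removed the logarithm by refining their Fourier argument. We give a short elementary proof of the logarithm-free bound, using Stein's equation and a pigeonhole argument.

## 1. The theorem

Let $X_1,\dots,X_n$ be i.i.d. and let $1\le k\le n$. Call a function of some of the $X_i$ *canonical* if it is square integrable and its integral in each one of its arguments vanishes. Constants count as canonical functions of no arguments. Canonical functions of different sets of observations are orthogonal. Consider

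$$S=L+T,\qquad L=\sum_{i=1}^nL_i,\qquad T=\sum_{A\subset\{1,\dots,n\},\ 1\le |A|\le k}T_A .$$

Here $L_i=\ell(X_i)$, $\mathbb EL_1=0$ and $n\mathbb EL_1^2=1$, while $T_A=t_{|A|}(X_i:i\in A)$ with symmetric canonical kernels $t_1,\dots,t_k$. Put

$$\beta=n\mathbb E|L_1|^3<\infty,\qquad \gamma=\operatorname{var}T,\qquad \kappa_p=\binom np\mathbb E\big[L_1\cdots L_p\,t_p(X_1,\dots,X_p)\big].$$

With $\Phi$ the standard normal distribution function, the *adjusted normal approximation* is

$$N(x)=\Phi(x)+\sum_{p=1}^k(-1)^{p+1}\kappa_p\Phi^{(p+1)}(x).$$

**Theorem.** *There is a constant $C_k$, depending only on $k$, such that*

$$\sup_x|\mathbb P(S\le x)-N(x)|\le C_k(\beta+\gamma).$$

### Previous results

Alberink and Bentkus [1, 2] proved this for $U$-statistics of order two. The main theorem of Bentkus, Jing and Zhou [3, Theorem 1] gives the bound $C_k(\beta+\gamma\ln^2(3+1/\gamma))$ for every $k$. They conjectured that the logarithm can be removed.

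Jing, Liu, Wang and Zhou [9, Theorem 1.1] proved the conjecture in 2026. Their proof imports three characteristic-function estimates from [3] (Corollary 1 and Propositions 2 and 3) and, like [3], splits the sample at a point depending on the frequency. It adds Prawitz's signed smoothing inequality, a conditional-variance submartingale with its maximal inequality, and an oscillatory integral bound on random sets of frequencies. I know of no other proofs for general $k$.

Two details in the printed statement of [3] need care, and I follow [9] on both.

- The logarithmic term is printed as $\gamma\ln^2\gamma$. This cannot be taken literally at $\gamma=1$, as the example $T=L$ shows. The form above is the one proved there.
- The coefficient $\kappa_p$ is written both as $\mathbb EL^pT$ and as $\binom np\mathbb EL_1\cdots L_pT$. The proofs use the second expression, which equals ours by orthogonality.

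### What is new

The contribution is the proof. It gives the theorem of [3] in the stronger form of [9], under the same hypotheses, and uses no result from either paper. It needs no characteristic functions, Fourier smoothing inequalities, martingales, truncation or induction.

The outline is that of the zero-bias proof of the classical Berry–Esseen theorem; see [4, 7, 8]. Two lemmas handle $T$. Lemma 1 is a weighted relative of the randomized concentration inequality of Chen and Shao [6]. It rests on one observation: if the sample is cut into $2k+1$ blocks, any two terms of $T$ miss a common block. Integrating out observations on which a remainder does not depend is a familiar device [3, 10], but here one fixed partition suffices and nothing is discarded. Lemma 2 is a Taylor expansion that identifies the coefficients $\kappa_p$.

## 2. Preliminaries

All constants $C$ and $O(\cdot)$ depend only on $k$. We write $\|\cdot\|$ for the $L^2$ norm, $\phi=\Phi'$ and $\delta=\beta+\gamma$. By orthogonality, $\gamma=\sum_p\binom np\|t_p\|^2$. The Lyapunov and Cauchy–Schwarz inequalities give

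$$n^{-1/2}\le\beta,\qquad |\kappa_p|\le\binom np n^{-p/2}\|t_p\|\le\sqrt\gamma. \tag{1}$$

Thus $|N|\le C(1+\delta)$, and the theorem is trivial if $\delta>1/(4k)$. **From now on $\delta\le 1/(4k)$.** In particular $n\ge16k$ and $|N'|\le C$.

We use two textbook facts.

**The Berry–Esseen theorem for sums.** If $W_m=L_1+\dots+L_m$, then

$$\sup_y\big|\mathbb P(W_m\le y)-\Phi(y\sqrt{n/m})\big|\le C\beta\sqrt{n/m}.$$

Let $\psi$ be the $N(0,1/2)$ density, and let $\operatorname{TV}(g)$ be the total variation of a function $g$. It follows that for all $y\in\mathbb R$ and $r\ge0$,

$$\mathbb P(|W_m-y|\le r)\le C(r+\beta)\qquad\text{if } m\ge n/(4k), \tag{2}$$

$$|\mathbb Eg(y+W_m)-(g*\psi)(y)|\le C\beta\operatorname{TV}(g)\qquad\text{if } |m-n/2|\le k+1. \tag{3}$$

For (3), integrate by parts, and note that changing the variance from $m/n$ to $1/2$ changes the normal distribution function by $O(1/n)=O(\beta)$.

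**Stein's equation** [5, Lemmas 2.2 and 2.3]. Fix $x$. The function $f(w)=\Phi(w\wedge x)(1-\Phi(w\vee x))/\phi(w)$ solves

$$f'(w)-wf(w)=\mathbf 1\{w\le x\}-\Phi(x), \tag{4}$$

where (4) defines $f'$ at $w=x$. Moreover $0<f\le1$, and $wf(w)$ is increasing.

The limits of $wf(w)$ at $-\infty$ and $+\infty$ are $\Phi(x)-1$ and $\Phi(x)$. So (4) shows that $0\le f'\le1$ on $(-\infty,x]$, that $-1\le f'\le0$ on $(x,\infty)$, and that $\operatorname{TV}(f')\le2$. Hence both $f$ and $f'$ belong to

$$\mathcal G=\{g:\ |g|\le1,\ \operatorname{TV}(g)\le2\}.$$

Define $c_p(g)=(-1)^p\int g\,\phi^{(p)}$. Integration by parts gives $c_{p-1}(f')=c_p(f)$. Now multiply (4) by $\phi^{(p+1)}(w)$ and integrate by parts, using $\phi^{(p+2)}+w\phi^{(p+1)}=-(p+1)\phi^{(p)}$. The result is $(p+1)\int f\phi^{(p)}=\Phi^{(p+1)}(x)$. Therefore

$$N(x)=\Phi(x)-\sum_{p=1}^k(p+1)\kappa_pc_p(f). \tag{5}$$

## 3. Two lemmas

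Put $W=L_1+\dots+L_{n-1}$. Say that $P$ has *degree at most $k$* if $P=\sum_AP_A$, where $A$ runs over the subsets of $\{1,\dots,n-1\}$ with $0\le|A|\le k$, and $P_A$ is a canonical function of $(X_i)_{i\in A}$.

**Lemma 1.** *If $P$ and $Q$ have degree at most $k$ and $g\in\mathcal G$, then*

$$\mathbb E\big[|P|\,|g(W+Q)-g(W)|\big]\le C\|P\|\,(\|Q\|+\beta).$$

*Proof.* We have $|g(w+q)-g(w)|\le\int\mathbf 1\{|w-y|\le|q|\}\,\nu(dy)$, where $\nu$ is the Stieltjes measure of the variation function of $g$ and has mass at most $2$. It therefore suffices to bound $\mathbb E[|P|\mathbf 1\{|W-y|\le|Q|\}]$ uniformly in $y$.

Cut $\{1,\dots,n-1\}$ into $2k+1$ blocks, each of size at least $n/(4k)$. For each set $I$ of at most $k$ blocks, let $P^I$ be the sum of those $P_A$ for which $A$ meets exactly the blocks in $I$. There are $4^k$ such sets $I$. We have $P=\sum_IP^I$, and $\|P^I\|\le\|P\|$ by orthogonality. Decompose $Q$ in the same way. Then

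$$|P|\,\mathbf 1\{|W-y|\le|Q|\}\le\sum_{I,J}|P^I|\,\mathbf 1\{|W-y|\le4^k|Q^J|\}.$$

For each pair $I,J$, some block lies outside $I\cup J$. Condition on all observations outside that block. This fixes $P^I$ and $Q^J$, and (2) applies to the sum of the $L_i$ in the block. The $(I,J)$ term therefore has expectation at most

$$C\,\mathbb E\big[|P^I|(|Q^J|+\beta)\big]\le C\|P\|(\|Q\|+\beta).\qquad\square$$

**Lemma 2.** *If $0\le p\le k$, $u=u(X_1,\dots,X_p)$ is symmetric and canonical, and $g\in\mathcal G$, then*

$$\mathbb E[u\,g(W)]=c_p(g)\,\mathbb E[uL_1\cdots L_p]+O\big(\sqrt\beta\,n^{-p/2}\|u\|\big).$$

*Proof.* We first use half of the sample to smooth $g$. Let $m=\lfloor n/2\rfloor$ and $G=g*\psi$. Applying (3) to $W-W_m$ gives

$$\mathbb E[g(W)\mid X_1,\dots,X_m]=G(W_m)+e(W_m),\qquad \sup|e|\le C\beta.$$

The $\binom mp$ variables $u(X_i:i\in A)$, with $A\subset\{1,\dots,m\}$ and $|A|=p$, are orthogonal. They all have the same inner product with $e(W_m)$. By Bessel's inequality,

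$$|\mathbb E[u\,e(W_m)]|\le C\beta\binom mp^{-1/2}\|u\|\le C\beta n^{-p/2}\|u\|.$$

It remains to expand

$$\mathbb E[uG(W_m)]=\mathbb E[uH(L_1+\dots+L_p)],\qquad\text{where } H(y)=\mathbb EG(y+W_{m-p}).$$

Since $u$ is canonical, we may replace $H(L_1+\dots+L_p)$ in this expectation by

$$\sum_{B\subset\{1,\dots,p\}}(-1)^{p-|B|}H\Big(\sum_{i\in B}L_i\Big)=L_1\cdots L_p\int_{[0,1]^p}H^{(p)}\Big(\sum_{i=1}^ps_iL_i\Big)\,ds. \tag{6}$$

For $j\le k+1$, both the supremum norm and the total variation of $G^{(j)}=g*\psi^{(j)}$ are at most $C$. Hence

$$|H^{(p)}(y)-H^{(p)}(0)|\le C\min(1,|y|)\le C|y|^{1/2}.$$

Also, by (3) and $\psi*\psi=\phi$,

$$H^{(p)}(0)=(G^{(p)}*\psi)(0)+O(\beta)=c_p(g)+O(\beta).$$

So the integral in (6) equals $c_p(g)+O\big(\beta+\sum_{i\le p}|L_i|^{1/2}\big)$. The Cauchy–Schwarz inequality finishes the proof, because

$$\|L_1\cdots L_p\|=n^{-p/2},\qquad \big\|L_1\cdots L_p|L_i|^{1/2}\big\|=\sqrt\beta\,n^{-p/2}\quad(i\le p).\qquad\square$$

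## 4. Proof of the theorem

Separate the last observation by setting

$$D=\sum_{A\ni n}T_A,\qquad R=T-D,\qquad Y=W+R,\qquad\text{so that}\quad S=Y+L_n+D.$$

The triple $(W,R,Y)$ is independent of $X_n$. By orthogonality and the identity $n\binom{n-1}{p-1}=p\binom np$,

$$\|R\|^2\le\gamma,\qquad n\|D\|^2\le k\gamma.$$

In particular $\|Y\|\le2$ and, by (1), $\|L_n\|+\|D\|\le C\beta$.

Let $\xi$, independent of the sample, have the zero-bias law of $L_n$ [7]. Explicitly, $\xi$ is the product of a uniform variable on $[0,1]$ and an independent variable with law $ny^2\,\mathbb P(L_n\in dy)$. Then $\mathbb E|\xi|=\beta/2$, and

$$\mathbb Ef'(Y+\xi)=n\mathbb E\big[L_n(f(Y+L_n)-f(Y))\big]=n\mathbb E[L_nf(S-D)]. \tag{7}$$

We prove the estimate for $Y+\xi$ in Steps 1–3 and transfer it to $S$ in Step 4. All bounds are uniform in $x$.

### Step 1. Stein's equation

Since $|f|,|f'|\le1$, we have $|(y+v)f(y+v)-yf(y)|\le(1+|y|)|v|$. Apply this at $y=Y$, once with $v=\xi$ and once with $v=L_n+D$. Using independence in the first case and Cauchy–Schwarz in the second, we get

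$$\mathbb E[(Y+\xi)f(Y+\xi)]=\mathbb E[Sf(S)]+O(\beta).$$

By symmetry, $\mathbb E[Sf(S)]=n\mathbb E[L_nf(S)]+\mathbb E[Tf(S)]$. Moreover,

$$|\mathbb E[Tf(S)]-\mathbb E[Rf(W)]|\le\|D\|+\|R\|\,\|L_n+T\|\le C\delta.$$

Take expectations in (4) at $w=Y+\xi$ and use (7). This gives

$$\mathbb P(Y+\xi\le x)=\Phi(x)-\mathbb E[Rf(W)]-n\mathbb E\big[L_n(f(S)-f(S-D))\big]+O(\delta). \tag{8}$$

### Step 2. Linearization

We claim that

$$n\mathbb E\big[L_n(f(S)-f(S-D))\big]=n\mathbb E[L_nDf'(W)]+O(\delta). \tag{9}$$

Write

$$f(S)-f(S-D)=D\int_0^1f'(W+Q_s)\,ds,\qquad Q_s=L_n+R+sD,$$

and put $\sigma=\mathbb E[D^2\mid X_n]^{1/2}$. Conditionally on $X_n$, both $D$ and $Q_s$ have degree at most $k$. Their conditional norms are $\sigma$ and at most $|L_n|+\sqrt\gamma+\sigma$, respectively. Lemma 1 and the bound $|f'|\le1$ give

$$\begin{aligned}\mathbb E\big[|D|\,|f'(W+Q_s)-f'(W)|\ \big|\ X_n\big]&\le C\sigma\min\big(1,\ |L_n|+\sigma+\sqrt\gamma+\beta\big)\\&\le C\sigma\big(|L_n|^{1/2}+\sigma^{1/3}+\sqrt\gamma+\beta\big).\end{aligned}$$

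Multiply by $n|L_n|$ and take expectations. By Young's inequality, each of $|L_n|^{3/2}\sigma$ and $|L_n|\sigma^{4/3}$ is at most $|L_n|^3+\sigma^2$. Also $n\mathbb E\sigma^2\le k\gamma$, and hence $n\mathbb E[|L_n|\sigma]\le\sqrt{k\gamma}$. The error in (9) is therefore at most

$$C\big(\beta+k\gamma+(\sqrt\gamma+\beta)\sqrt{k\gamma}\,\big)\le C\delta.$$

### Step 3. The correction terms

By symmetry, Lemma 2 with $u=t_p$, and (1),

$$\mathbb E[Rf(W)]=\sum_{p=1}^k\binom{n-1}p\mathbb E[t_p(X_1,\dots,X_p)f(W)]=\sum_{p=1}^k\Big(1-\frac pn\Big)\kappa_pc_p(f)+O(\sqrt{\beta\gamma}).$$

Next, let $u_p=\mathbb E[L_nt_p(X_1,\dots,X_{p-1},X_n)\mid X_1,\dots,X_{p-1}]$. This is a symmetric canonical function of $p-1$ observations, with

$$\|u_p\|\le n^{-1/2}\|t_p\|,\qquad \binom np\mathbb E[u_pL_1\cdots L_{p-1}]=\kappa_p.$$

So, in the same way,

$$n\mathbb E[L_nDf'(W)]=\sum_{p=1}^kp\binom np\mathbb E[u_pf'(W)]=\sum_{p=1}^kp\,\kappa_pc_{p-1}(f')+O(\sqrt{\beta\gamma}).$$

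Recall that $c_{p-1}(f')=c_p(f)=O(1)$, and that $1/n$ and $\sqrt{\beta\gamma}$ are at most $\delta$. The two expectations thus add up to $\sum_p(p+1)\kappa_pc_p(f)+O(\delta)$. By (8), (9) and (5),

$$\sup_x|\mathbb P(Y+\xi\le x)-N(x)|\le C\delta. \tag{10}$$

### Step 4. Return to $S$

Markov's inequality gives $\mathbb P(|\xi|\le\beta)\ge1/2$. By independence, (10) and $|N'|\le C$, for every $r\ge0$,

$$\mathbb P(|Y-x|\le r)\le2\,\mathbb P(|Y+\xi-x|\le r+\beta)\le C(r+\delta). \tag{11}$$

If exactly one of $S$ and $Y+\xi$ is at most $x$, then $|Y-x|\le|\xi|+|L_n|+|D|$. The pair $(\xi,L_n)$ is independent of $Y$, so Chebyshev's inequality and (11) give

$$\begin{aligned}|\mathbb P(S\le x)-\mathbb P(Y+\xi\le x)|&\le\mathbb P(|D|>n^{-1/2})+\mathbb P\big(|Y-x|\le|\xi|+|L_n|+n^{-1/2}\big)\\&\le k\gamma+C\big(\mathbb E|\xi|+\mathbb E|L_n|+n^{-1/2}+\delta\big)\le C\delta.\end{aligned}$$

Together with (10), this proves the theorem. $\blacksquare$

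## 5. Remarks

1. The appeal to the Berry–Esseen theorem is only a convenience. When $T=0$, (8) is already (10), so Steps 1 and 4 prove that theorem. These two steps use neither (2), (3) nor the lemmas.

2. The theorem and (1) give $\sup_x|\mathbb P(S\le x)-\Phi(x)|\le C(\beta+\sqrt\gamma)$, the case $\gamma>1$ being trivial. This is the bound of [3, Theorem 2].
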